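\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\def\1{\boldsymbol{1}}
\def\0{\boldsymbol{0}}

\begin{document}
\title{On the infection curves of the rank-$1$ network SIR epidemic model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the susceptible-infected-recovered (SIR) epidemic model for $n$ subpopulations coupled by a rank-$1$ interaction matrix. Alutto, Cianfanelli, Como, and Fagnani proved that the infection curve of each subpopulation changes monotonicity at most twice, and classified its shapes in terms of two signs computed from the initial state. We give a short, self-contained proof of their classification. The slope of the curve, multiplied by $e^{\gamma t}$ where $\gamma$ is the recovery rate, is a unimodal function of time. The three possible shapes correspond to the three ways in which this function can be placed with respect to zero, so that no analysis of stationary points is needed. We also recover in a few lines their theorems on the aggregate infection curve, the limit equilibrium, and stability.
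\end{abstract}

\begin{IEEEkeywords}
Network epidemic models, SIR model, rank-$1$ interaction matrices, infection curves, unimodality.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
A basic question to ask of an epidemic model is whether an infection that is declining can start growing again. For the classical SIR model \cite{KM}, which describes a single homogeneous population, the answer is no. The growth rate of the infected fraction falls as the susceptible individuals are depleted, so that the infection curve is \emph{unimodal}: it decreases, possibly after an initial phase of growth.

Network SIR models drop the homogeneity assumption by dividing the population into $n$ subpopulations, coupled by an interaction matrix. Their threshold and convergence properties are studied in \cite{Mei}. Rank-$1$ matrices, which describe separable mixing, are a particularly tractable case. For them, the dynamics can be reduced to a scalar equation for the cumulative force of infection \cite{Almeida,DI}, and \cite{Almeida} uses this reduction to study the final size of the epidemic.

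The infection curves of the single subpopulations were investigated by Alutto, Cianfanelli, Como, and Fagnani. In \cite{CDC}, they found that two homogeneously mixing subpopulations suffice for one curve to fall, rise, and fall again. In \cite[Theorem~3]{ACCF}, they proved that nothing more complicated happens for any positive rank-$1$ matrix, and they related the shape of each curve to the initial state.\footnote{Statement numbers and comments on \cite{ACCF} refer to its arXiv version.} Their proof counts local minima. It rests on a differential inequality, on a comparison of second derivatives at pairs of stationary points, and on a third-derivative test for the degenerate ones. Their later work \cite{NBF} extends the results on the aggregate curve and on stability to models with behavioral feedback. We are not aware of a different proof of the classification.

The contribution of this paper is a simpler proof of \cite[Theorem~3]{ACCF}, in two steps. First, the rate of new infections in a subpopulation is unimodal, because its logarithmic derivative is decreasing while the aggregate infection grows and is negative afterwards. Second, $e^{\gamma t}$ times the slope of the infection curve rises and falls together with that rate, and the classification is read off from its signs. The conclusion of the first step and the identity behind the second are already in \cite[Lemma~3]{ACCF}. Multiplying by an exponential in order to count sign changes is a classical device, see \cite[Part~V]{PS} and, for variation-diminishing kernels in general, \cite{Karlin}. What we add is the monotonicity argument for the first step, and the observation that this device replaces the whole study of local extrema. No result from these references is used in our proofs.

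Section~\ref{sec:model} presents the model and its elementary properties. Section~\ref{sec:single} proves the classification. Section~\ref{sec:aggregate}, which is not needed for it, treats the other two theorems of \cite{ACCF}. Section~\ref{sec:conclusion} concludes.

\subsection{Notation}
We write $\0$ and $\1$ for the vectors in $\R^n$ with all entries equal to $0$ and to $1$. Vectors are compared entry by entry, and $y\gneq\0$ stands for $y\ge\0$ with $y\ne\0$. Dots denote time derivatives.

\section{Network SIR epidemic model}\label{sec:model}
Let $x_i$ and $y_i$ be the susceptible and infected fractions of subpopulation $i=1,\ldots,n$. Given a nonnegative $n\times n$ interaction matrix $A$ and a recovery rate $\gamma>0$, new infections in subpopulation $i$ occur at rate $x_i(Ay)_i$ and recoveries at rate $\gamma y_i$. The state space is
$$\mc S=\{(x,y):\ x\ge\0,\ y\ge\0,\ x+y\le\1\}\,.$$
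As in \cite{ACCF}, we work under the following assumption.

\begin{assumption}
There are vectors $a>\0$ and $b>\0$ such that $A=ab^T$.
\end{assumption}

In terms of the weighted aggregates
$$\bar y=\sum_{j=1}^n b_jy_j\,,\qquad \tilde x=\sum_{j=1}^n a_jb_jx_j\,,$$
the model reads
\begin{equation}\label{eq:sir}
\dot x_i=-a_ix_i\bar y\,,\qquad \dot y_i=a_ix_i\bar y-\gamma y_i\,,
\end{equation}
for $i=1,\ldots,n$. Summing the equations for $y_i$ with weights $b_i$ gives
\begin{equation}\label{eq:bary}
\dot{\bar y}=(\tilde x-\gamma)\,\bar y\,.
\end{equation}
The next facts are standard, cf.~\cite{Mei}.

\begin{proposition}\label{prop:basic}
Every solution of \eqref{eq:sir} starting in $\mc S$ is defined and stays in $\mc S$ for all $t\ge0$. Moreover:
\begin{enumerate}
\item[(i)] each of $x_1,\ldots,x_n,\bar y$ is either always positive or identically zero;
\item[(ii)] $x_1,\ldots,x_n$ and $\tilde x$ are non-increasing;
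\item[(iii)] $y_1,\ldots,y_n$ and $\bar y$ are integrable on $[0,+\infty)$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
We argue on the maximal interval of existence. By \eqref{eq:sir} and \eqref{eq:bary}, each of $x_i$ and $\bar y$ solves an equation $\dot u=c(t)u$ with $c$ continuous, which gives (i). Hence $a_ix_i\bar y\ge0$. This gives (ii) and shows that $e^{\gamma t}y_i$ is non-decreasing, so $y_i\ge0$. Adding the two equations in \eqref{eq:sir} and integrating, we get
\begin{equation}\label{eq:mass}
x_i(t)+y_i(t)+\gamma\int_0^ty_i(s)\,\mathrm ds=x_i(0)+y_i(0)\le1\,.
\end{equation}
Thus the solution stays in the compact set $\mc S$, it exists for all $t\ge0$, and (iii) holds.
\end{IEEEproof}

\section{Dynamic behavior of the single infection curves}\label{sec:single}
\subsection{Classification of the shapes}
Following \cite{ACCF}, we set
$$w_i=\tilde x-\gamma-a_i\bar y\,,\qquad \bar t_i=\inf\{t\ge0:\ w_i(t)\le0\}\,.$$
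By continuity, $\bar t_i=0$ if and only if $w_i(0)\le0$.

\begin{lemma}\label{lem:w}
Consider \eqref{eq:sir} with an initial state in $\mc S$ such that $y(0)\gneq\0$. Then $\bar t_i$ is finite, $w_i>0$ on $[0,\bar t_i)$, and $w_i<0$ on $(\bar t_i,+\infty)$.
\end{lemma}
\begin{IEEEproof}
Suppose that $w_i(t)\ge0$. Then $\tilde x(t)>\gamma$, because $\bar y>0$. As $\tilde x$ is non-increasing, $\tilde x>\gamma$ on all of $[0,t]$, so that $\bar y$ is strictly increasing there by \eqref{eq:bary}. Therefore $w_i=\tilde x-\gamma-a_i\bar y$ is strictly decreasing on $[0,t]$, hence positive on $[0,t)$, which means that $t\le\bar t_i$.

This proves that $w_i<0$ after $\bar t_i$, while $w_i>0$ before $\bar t_i$ by definition. If $\bar t_i$ were infinite, the same argument would make $\bar y$ strictly increasing on $[0,+\infty)$, against Proposition~\ref{prop:basic}(iii).
\end{IEEEproof}

We can now prove the classification \cite[Theorem~3]{ACCF}.

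\begin{theorem}\label{thm:main}
Consider \eqref{eq:sir} with an initial state in $\mc S$ such that $y(0)\gneq\0$, and let $i$ be any subpopulation with $x_i(0)+y_i(0)>0$.
\begin{enumerate}
\item[(i)] If $\dot y_i(0)\le0$ and $w_i(0)\le0$, then $y_i$ decreases strictly on $[0,+\infty)$.
\item[(ii)] If $\dot y_i(0)>0$, or if $\dot y_i(0)=0$ and $w_i(0)>0$, then, for some $\hat t_i>0$, $y_i$ increases strictly on $[0,\hat t_i]$ and decreases strictly on $[\hat t_i,+\infty)$.
\item[(iii)] If $\dot y_i(0)<0$ and $w_i(0)>0$, then either $y_i$ decreases strictly on $[0,+\infty)$ or, for some $0<\check t_i<\hat t_i$, it decreases strictly on $[0,\check t_i]$, increases strictly on $[\check t_i,\hat t_i]$, and decreases strictly on $[\hat t_i,+\infty)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
If $x_i(0)=0$, then $y_i(t)=y_i(0)e^{-\gamma t}$ has negative derivative everywhere, so (i) and (iii) hold and (ii) does not arise. Let then $x_i(0)>0$, so that $x_i\bar y>0$ at all times, and put
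$$g(t)=e^{\gamma t}\dot y_i(t)\,.$$
Differentiating $\dot y_i+\gamma y_i=a_ix_i\bar y$ with the help of \eqref{eq:sir} and \eqref{eq:bary} yields
\begin{equation}\label{eq:key}
\dot g=e^{\gamma t}(\ddot y_i+\gamma\dot y_i)=e^{\gamma t}a_ix_i\bar y\,w_i\,.
\end{equation}
By Lemma~\ref{lem:w}, $g$ increases strictly on $[0,\bar t_i]$ and decreases strictly on $[\bar t_i,+\infty)$. It cannot stay positive on the latter interval, since $y_i$ is nonnegative and integrable. Hence, apart from at most two zeros, the successive signs of $g$, which are those of $\dot y_i$, are
$$
\begin{array}{lll}
\text{(a)}\quad & - & \text{if } g(\bar t_i)\le0\,,\\[2pt]
\text{(b)} & +\,,\,- & \text{if } g(\bar t_i)>0 \text{ and } g(0)\ge0\,,\\[2pt]
\text{(c)} & -\,,\,+\,,\,-\quad & \text{if } g(\bar t_i)>0 \text{ and } g(0)<0\,.
\end{array}
$$
In case (i), $\bar t_i=0$ and $g(0)\le0$, which gives (a). In case (ii), $g(\bar t_i)\ge g(0)\ge0$ and at least one of these inequalities is strict, which gives (b). In case (iii), $g(0)<0$, which gives (a) or (c).
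\end{IEEEproof}

\subsection{Comparison with the original result}

\begin{remark}
The condition $x_i(0)+y_i(0)>0$ is not written in \cite[Theorem~3]{ACCF}, whose proof takes $y_i(t)$ to be positive for $t>0$. It excludes only a subpopulation that is entirely recovered from the start. In that case $y_i\equiv0$ and none of the strict conclusions can hold. Theorem~\ref{thm:main} therefore covers every case in which the original statement is true.
\end{remark}

\begin{remark}
The proof also locates the turning points. The second alternative in (iii) occurs exactly when $\dot y_i(\bar t_i)>0$, and then
$$0<\check t_i<\bar t_i<\hat t_i\,.$$
In this case $w_i(\bar t_i)=0$, so $\tilde x>\gamma$ on $[0,\bar t_i]$. The local minimum of $y_i$ is thus reached while $\bar y$ is still growing. This is a strict form of the bound $\check t_i\le\bar t_i$ of \cite[Proposition~3(ii)]{ACCF}.
\end{remark}

\begin{remark}
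In \cite{ACCF}, the identity $\ddot y_i+\gamma\dot y_i=a_ix_i\bar yw_i$ is evaluated only at times when $\dot y_i=0$. This is why stationary points have to be compared with one another \cite[Proposition~3]{ACCF}, and why those with $w_i=0$ require the third derivative of $y_i$ and an estimate on $\dot w_i$ \cite[Lemma~3(i),(v)]{ACCF}. In the form \eqref{eq:key}, the identity is informative at all times, and these steps disappear. In particular, neither $w_i$ nor $\tilde x$ is ever differentiated. The two quantities in the statement also acquire a direct meaning: $\dot y_i(0)$ is the initial value of $g$, and $w_i(0)$ is, up to a positive factor, its initial slope.
\end{remark}

\section{Aggregate infection curve, limit equilibria, and stability}\label{sec:aggregate}
For completeness, we derive the two remaining theorems of \cite{ACCF} from Proposition~\ref{prop:basic}. Except for the proof of stability, the arguments are condensed versions of the original ones.

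\subsection{Unimodality of the aggregate curve}
The following is \cite[Theorem~1]{ACCF}.

\begin{theorem}
Consider \eqref{eq:sir} with an initial state in $\mc S$ such that $x(0)\gneq\0$ and $y(0)\gneq\0$. Then $\tilde x$ decreases strictly to a limit smaller than $\gamma$. Moreover:
\begin{enumerate}
\item[(i)] if $\tilde x(0)\le\gamma$, then $\bar y$ decreases strictly on $[0,+\infty)$;
\item[(ii)] if $\tilde x(0)>\gamma$, then, for some $\hat t>0$, $\bar y$ increases strictly on $[0,\hat t]$ and decreases strictly on $[\hat t,+\infty)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Both $\bar y$ and some $x_j$ are always positive, so $x_j$ and hence $\tilde x$ decrease strictly. If the limit of $\tilde x$ were at least $\gamma$, then by \eqref{eq:bary} the positive function $\bar y$ would be non-decreasing, against its integrability. Claims (i) and (ii) now follow from \eqref{eq:bary}, with $\hat t$ the time at which $\tilde x=\gamma$.
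\end{IEEEproof}

\subsection{Limit equilibria and their stability}
Let $\bar x=\sum_jb_jx_j$. The following is \cite[Theorem~2]{ACCF}. As there, stability refers to initial states in $\mc S$. The initial states left out of (ii) are equilibrium points, at which the function $\varphi$ of \cite{ACCF} is not defined.

\begin{theorem}
For the model \eqref{eq:sir} on $\mc S$:
\begin{enumerate}
\item[(i)] each $h_i=x_i\exp(-a_i(\bar x+\bar y)/\gamma)$ is constant in time;
\item[(ii)] if $y(0)\gneq\0$ or $\tilde x(0)<\gamma$, then
$$G(\xi)=\sum_{j=1}^nb_jh_je^{a_j\xi/\gamma}-\xi$$
has exactly one zero $\varphi$ in $[0,\bar x(0)]$, and, for every $i$, $x_i(t)\to h_ie^{a_i\varphi/\gamma}$ and $y_i(t)\to0$ as $t\to+\infty$;
\item[(iii)] every equilibrium point $(x^*,\0)$ with $\sum_ja_jb_jx_j^*<\gamma$ is stable.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(i) By \eqref{eq:sir}, $\dot{\bar x}+\dot{\bar y}=-\gamma\bar y$ and $\dot x_i=-a_ix_i\bar y$, so $\dot h_i=0$.

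(ii) The functions $x_i$ and $x_i+y_i$ are non-increasing and nonnegative. Hence $x_i$ and $y_i$ converge, and the limit of $y_i$ is $0$ by integrability. Let $\varphi\in[0,\bar x(0)]$ be the limit of $\bar x$. By (i), $x_i\to h_ie^{a_i\varphi/\gamma}$, and summing with weights $b_i$ gives $G(\varphi)=0$.

Uniqueness is trivial if $x(0)=\0$. Otherwise, as $G$ is convex, two zeros in $[0,\bar x(0)]$ would force both $G(\bar x(0))\ge0$ and $G'(\bar x(0))\ge0$. However, if $y(0)\gneq\0$, then
$$G(\bar x(0))=\sum_{j=1}^nb_jx_j(0)\big(e^{-a_j\bar y(0)/\gamma}-1\big)<0\,,$$
and if $y(0)=\0$, then $G'(\bar x(0))=\tilde x(0)/\gamma-1<0$.

(iii) There is $c>0$ such that $\tilde x(0)\le\gamma-c$ for all initial states close enough to $(x^*,\0)$. Since $\tilde x$ is non-increasing, \eqref{eq:bary} gives $\bar y(t)\le\bar y(0)e^{-ct}$. By \eqref{eq:sir}, $x_i\le1$, and \eqref{eq:mass}, for all $t\ge0$,
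\begin{align*}
0&\le x_i(0)-x_i(t)\le a_i\bar y(0)/c\,,\\
0&\le y_i(t)\le y_i(0)+a_i\bar y(0)/c\,.
\end{align*}
The upper bounds do not depend on $t$ and vanish as the initial state tends to $(x^*,\0)$, which proves stability.
\end{IEEEproof}

\begin{remark}
The direct estimate in (iii) takes the place of the continuity of $\varphi$ in the initial state, obtained in \cite{ACCF} from the implicit function theorem. For general state-dependent interaction matrices, stability is proved in \cite{NBF} by a center manifold argument.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
We have shown that the classification of the infection curves in the rank-$1$ network SIR epidemic model follows from the unimodality of $e^{\gamma t}\dot y_i$. For any interaction matrix, the derivative of this function is $e^{\gamma t}$ times the derivative of the rate of new infections $x_i(Ay)_i$. The rank-$1$ assumption serves only to show that this rate has a single peak. Bounding the number of its peaks for other classes of matrices would bound the number of waves in each subpopulation in the same way, and is a natural direction for further work.

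\end{document}
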